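# The homological dimension of commutative algebraic groups over an imperfect field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the category of commutative group schemes of finite type over an imperfect field $k$ has homological dimension $\max(3,\operatorname{cd}(k)+1)$. This completes the work of Serre, Oort and Milne on perfect fields and answers a question left open by Brion. The main step is to show that the profinite homotopy functors $\varpi_i$ vanish for $i\ge2$ over every field. Brion expected $\varpi_2$ to be nonzero over imperfect fields. We also settle the remaining cases of his computation of the homological dimension of isogeny categories.

## 1. Introduction

All group schemes are commutative. Let $k$ be a field and $\mathcal C$ the abelian category of $k$-group schemes of finite type. Let $\mathcal L$ and $\mathcal F$ be the subcategories of affine groups and of finite groups.

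For a set $S$ of primes, let $\mathcal F_S\subset\mathcal F$ consist of the groups killed by an integer with all prime factors in $S$. Let $\mathcal E_S\subset\mathcal F_S$ consist of the étale ones. The homological dimension $\operatorname{hd}$ of an abelian category is the supremum of the $n$ for which the Yoneda functor $\operatorname{Ext}^n$ is nonzero.

Write $\operatorname{cd}_\ell(k)$ for the $\ell$-cohomological dimension of the absolute Galois group of $k$. Put $\operatorname{cd}(k)=\sup_\ell\operatorname{cd}_\ell(k)$ and $\operatorname{cd}_{S'}(k)=\sup_{\ell\notin S}\operatorname{cd}_\ell(k)$, the empty supremum being $0$.

### Previous results

For algebraically closed $k$, Serre [S1] and Oort [O2] showed that $\operatorname{hd}(\mathcal C)$ is $1$ in characteristic $0$ and $2$ in characteristic $p>0$. For perfect $k$, Milne [M] showed that it is $\operatorname{cd}(k)+1$ in characteristic $0$ and $\max(2,\operatorname{cd}(k)+1)$ in characteristic $p$. Hazewinkel and Oort [HO] took up the imperfect case in 1972 and obtained partial results, notably on extensions by $\mathbb G_a$.

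Brion [B1] proved that the isogeny category $\mathcal C/\mathcal F$ has homological dimension $1$ over every field. In [B2] he proved that, over every field of characteristic $p$,

$$\operatorname{hd}(\mathcal C/\mathcal F_S)=\operatorname{cd}_{S'}(k)+1\qquad\text{if }p\in S.\tag{1}$$

He also showed that $\operatorname{hd}(\mathcal C/\mathcal E_S)=\max(2,\operatorname{cd}_{S'}(k)+1)$ if $k$ is perfect of characteristic $p$. The determination of $\operatorname{hd}(\mathcal C)$ for imperfect $k$ is recorded as an open question in [B2, Introduction].

Let $\varpi_i$ be the left derived functors of the "largest profinite quotient" functor on pro-algebraic groups. In [B3], Brion proved that $\varpi_i=0$ for $i\geq2$ when $k$ is perfect. For imperfect $k$ he wrote that "it seems very likely that $\varpi_2$ is nontrivial".

### New results

**Theorem A.** *If $k$ is imperfect, then*

$$\operatorname{hd}(\mathcal C)=\operatorname{hd}(\mathcal L)=\max(3,\operatorname{cd}(k)+1).$$

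In particular, the dimension is $3$ over every separably closed imperfect field, whether $[k:k^p]$ is finite or infinite.

**Theorem B.** *Over every field, $\varpi_1$ is left exact and $\varpi_i=0$ for $i\ge2$. The profinite universal cover of every pro-algebraic group has projective dimension at most $1$.*

**Theorem C.** *If $k$ is imperfect of characteristic $p$, then*

$$\operatorname{hd}(\mathcal C/\mathcal E_S)=\begin{cases}\max(3,\operatorname{cd}_{S'}(k)+1)&\text{if }p\notin S,\\ \max(2,\operatorname{cd}_{S'}(k)+1)&\text{if }p\in S.\end{cases}$$

We have $\mathcal F_S=\mathcal E_S$ when $p\notin S$. So Theorem C and [B2] together determine $\operatorname{hd}(\mathcal C/\mathcal F_S)$ and $\operatorname{hd}(\mathcal C/\mathcal E_S)$ for all $k$ and $S$.

**Theorem D.** *If $k$ is imperfect of characteristic $p$, then $\operatorname{hd}(\mathcal F_{\{p\}})=2$ when $\operatorname{Br}(k')[p]=0$ for all finite separable extensions $k'/k$. Otherwise $\operatorname{hd}(\mathcal F_{\{p\}})=3$.*

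### Method

The key idea of [B1] is that the difficulties caused by imperfect fields disappear modulo finite groups. We show that the resulting resolutions of length one can be carried back from the isogeny category by an exact functor. The new input is that projective affine group schemes have no $p$-torsion (Proposition 3.1). The higher extension groups of algebraic groups are then controlled by those of finite groups.

## 2. Conventions and quoted results

The symbols $\operatorname{Ext}^n$ and $\operatorname{pd}$ (projective dimension) refer to $\operatorname{Pro}(\mathcal C)$ unless another category or field is indicated. The category $\operatorname{Pro}(\mathcal L)$ is that of all affine group schemes. Objects of $\operatorname{Pro}(\mathcal F)$ are called profinite, and each is the product of its $\ell$-primary parts.

We write $M\{\ell\}$ for the $\ell$-primary part of a torsion abelian group $M$, and $N^D$ for the Cartier dual of a finite group scheme $N$. Let $K$ be a separable closure of $k$ and $\Gamma=\operatorname{Gal}(K/k)$.

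Theorem B is known in characteristic $0$ by [B3]. **From now on $k$ has characteristic $p>0$.** Then $\operatorname{cd}_p(k)\le1$ by [S2, II.2.2].

**(P1) Pro-categories** ([O1]; [DG, V.2]; [B2, §§2.3–2.4]). Let $\mathcal A$ be an artinian abelian category, such as $\mathcal C$, a Serre subcategory of it, or a quotient of it. Then $\operatorname{Pro}(\mathcal A)$ has enough projectives and exact filtered inverse limits. Each object is the limit of its quotients lying in $\mathcal A$. The inclusion $\mathcal A\subset\operatorname{Pro}(\mathcal A)$ preserves Ext groups, and

$$\operatorname{Ext}^n(\varprojlim X_j,H)=\varinjlim\operatorname{Ext}^n(X_j,H)\qquad(H\in\mathcal A).$$

An object $X$ has projective dimension at most $n$ if and only if $\operatorname{Ext}^{n+1}(X,H)=0$ for all $H\in\mathcal A$. In particular, $\operatorname{hd}\operatorname{Pro}(\mathcal A)=\operatorname{hd}\mathcal A$.

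**(P2) Lifting** ([B2, Lemma 2.14]). A Serre subcategory $\mathcal B\subset\mathcal A$ has the *lifting property* if every epimorphism $X\to Y$ with $Y\in\mathcal B$ restricts to an epimorphism on some subobject of $X$ lying in $\mathcal B$. In that case, projectives of $\operatorname{Pro}(\mathcal B)$ are projective in $\operatorname{Pro}(\mathcal A)$. Hence Ext groups in the two categories agree. This applies to $\mathcal F$ and $\mathcal L$ inside $\mathcal C$, by [B1, Lemma 2.2 and Theorem 2.3].

**(P3) The isogeny category** ([B1, main theorem, Proposition 2.8 and §3.1]). The category $\mathcal C/\mathcal F$ is the localization of $\mathcal C$ at the isogenies. It has homological dimension $1$, and $\mathbb G_a$ is a simple object in it. Every object of $\mathcal C$ has a finite filtration whose quotients are finite groups, copies of $\mathbb G_a$, tori or abelian varieties. We call reduction to these cases *dévissage*.

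**(P4) Quotient categories** ([B3, §2.1], following Gabriel). Let $\mathcal B\subset\mathcal C$ be a Serre subcategory. The exact quotient functor $Q:\operatorname{Pro}(\mathcal C)\to\operatorname{Pro}(\mathcal C/\mathcal B)$ has kernel $\operatorname{Pro}(\mathcal B)$. It has a left adjoint $\Lambda$, which preserves projectives and satisfies $Q\Lambda\cong\mathrm{id}$.

Put $X^\sharp=\Lambda QX$. The map $X^\sharp\to X$ has kernel and cokernel in $\operatorname{Pro}(\mathcal B)$. It is an isomorphism if and only if $\operatorname{Hom}(X,E)=\operatorname{Ext}^1(X,E)=0$ for all $E\in\mathcal B$. The object $X^\sharp$ always satisfies these vanishing conditions.

**(P5) Homotopy functors** ([B3, §2.2]). When $\mathcal B=\mathcal F$, we write $\widetilde X$ for $X^\sharp$. This is the profinite universal cover, and there is an exact sequence

$$0\to\varpi_1X\to\widetilde X\to X\to\varpi_0X\to0.\tag{2}$$

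The functors $\varpi_i$ commute with filtered inverse limits, and they vanish on profinite groups for $i\ge1$. By [B3, Lemma 2.9], the following are equivalent: $\Lambda$ is exact; $\varpi_1$ is left exact; $\varpi_i=0$ for all $i\ge2$. These statements hold over any field.

**(P6) Smooth groups killed by $p$** ([CGP, Lemma B.1.10 and Corollary B.1.12]). Let $U$ be a smooth affine group killed by $p$. Then $U$ embeds in a vector group $\mathbb G_a^r$, and $U$ admits an étale isogeny onto a vector group. Every subgroup of $U$ isomorphic to a vector group is a direct factor. By induction, a split unipotent group killed by $p$ is a vector group.

**(P7) Galois descent** (see [M], [B3]). For $G,H\in\mathcal C$ there is a spectral sequence

$$H^i(\Gamma,\operatorname{Ext}^j_K(G_K,H_K))\Longrightarrow\operatorname{Ext}^{i+j}_k(G,H).$$

We recall why it needs no perfectness assumption. For a finite separable extension $k'/k$, the Weil restriction $R=R_{k'/k}$ is exact and right adjoint to base change. Hence $\operatorname{Ext}^j_{k'}(G_{k'},H')=\operatorname{Ext}^j_k(G,RH')$.

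Suppose $k'/k$ is Galois with group $\Delta$. The cochain complex $C^\bullet(\Delta,RH_{k'})$ is a resolution of $H$, because $RH_{k'}$ becomes a coinduced $\Delta$-module over $k'$. Take the hyper-Ext spectral sequence and pass to the limit over $k'$. The limit is as stated because Yoneda extensions, and equivalences between them, descend to finite subextensions.

## 3. Proof of Theorem B

**Proposition 3.1.** *Multiplication by $p$ is a monomorphism on every projective object of $\operatorname{Pro}(\mathcal L)$.*

*Proof.* We use Cartier duality in the following form ([D, Chapters I–II]; [SGA3, VII$_B$, §§1–2]). A commutative formal group is a functor from finite-dimensional commutative $k$-algebras to abelian groups that preserves finite limits. The assignment

$$G\longmapsto\widehat G,\qquad \widehat G(A)=\operatorname{Hom}_{A\text{-groups}}(G_A,\mathbb G_{m,A})\subset(\mathcal O(G)\otimes_kA)^\times,$$

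is an anti-equivalence from affine group schemes to commutative formal groups.

Let $P$ be projective. Embed $\mathcal O(P)$ in a commutative $k$-algebra $B$ in which every element is a $p$-th power. To construct $B$, adjoin a $p$-th root of every element, which gives a free ring extension, and repeat this countably many times. The functor

$$Y(A)=(B\otimes_kA)^\times$$

preserves finite limits. So $Y=\widehat Z$ for an affine group scheme $Z$. The monomorphism $\widehat P\to Y$ corresponds to an epimorphism $Z\to P$. Therefore $P$ is a direct factor of $Z$, and it suffices to show that $p:Y\to Y$ is an epimorphism of formal groups.

Let $f:Y\to Y'$ satisfy $f\circ p=0$. Take $y=\sum_{i=1}^r b_i\otimes a_i\in Y(A)$. Choose $c_i\in B$ with $c_i^p=b_i$, and put

$$A'=A[t_1,\dots,t_r]/(t_1^p-a_1,\dots,t_r^p-a_r),\qquad y'=\sum_i c_i\otimes t_i.$$

Then $y'^p=y$ in $B\otimes A'$. So $y'\in Y(A')$, and $f(y)$ maps to zero in $Y'(A')$. The map $A\to A'$ is injective, and $Y'$ preserves monomorphisms because it preserves finite limits. Hence $f(y)=0$. ∎

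*Proof of Theorem B.* Fix $i\ge2$. By (P5) and the long exact sequence, $\varpi_i$ turns isogenies into isomorphisms. Its restriction to $\mathcal C$ therefore factors through $\mathcal C/\mathcal F$. By limits and dévissage, it suffices to prove $\varpi_iG=0$ when $G$ is a torus, an abelian variety or $\mathbb G_a$.

In the first two cases, multiplication by any $m\ge1$ is an isogeny of $G$. So $m$ acts invertibly on the profinite group $\varpi_iG$, and surjectively on each of its finite quotients. Thus $\varpi_iG=0$.

For $\mathbb G_a$, choose an epimorphism $P\to\mathbb G_a$ with $P$ projective in $\operatorname{Pro}(\mathcal L)$. It factors through $X=P/pP$. By Proposition 3.1 and (P2),

$$0\to P\xrightarrow{\ p\ }P\to X\to0$$

is a projective resolution in $\operatorname{Pro}(\mathcal C)$. Hence $\varpi_iX=0$.

Write $X=\varprojlim G_j$, where $G_j$ runs over the algebraic quotients of $X$ through which $X\to\mathbb G_a$ factors. Each $G_j$ is affine and killed by $p$, so its largest subgroup of multiplicative type is finite. By [B1, Theorem 2.4 and Proposition 2.6], the quotient of $G_j$ by some finite subgroup is split unipotent. This quotient is a vector group by (P6).

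So $G_j$ is semisimple in $\mathcal C/\mathcal F$, and the epimorphism $G_j\to\mathbb G_a$ splits in that category. It follows that $\varpi_iG_j\to\varpi_i\mathbb G_a$ is an epimorphism for every $j$. Since filtered inverse limits are exact,

$$0=\varpi_iX=\varprojlim\varpi_iG_j\longrightarrow\varpi_i\mathbb G_a$$

is an epimorphism. This proves $\varpi_i=0$.

By (P5), $\varpi_1$ is left exact and $\Lambda$ is exact. For any $X\in\operatorname{Pro}(\mathcal C)$, the object $QX$ has a projective resolution of length at most one, by (P3) and (P1). Applying $\Lambda$ gives $\operatorname{pd}\widetilde X\le1$. ∎

**Corollary 3.2.** *Let $X\in\operatorname{Pro}(\mathcal C)$ and $H\in\mathcal C$, and let $X'$ be the image of $\widetilde X$ in $X$.*

*(a) The connecting map $\operatorname{Ext}^{n-1}(\varpi_1X,H)\to\operatorname{Ext}^n(X',H)$ is surjective for $n\ge2$ and bijective for $n\ge3$. If $H$ is finite, it is bijective for all $n\ge1$.*

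*(b) For $n\ge2$, the group $\operatorname{Ext}^n(X,H)$ is torsion. Its $\ell$-primary part vanishes if those of $\varpi_0X$ and $\varpi_1X$ do.*

*Proof.* The group $\operatorname{Ext}^n(\widetilde X,H)$ vanishes for $n\geq2$ by Theorem B. If $H$ is finite, it also vanishes for $n=0,1$ by (P4). So (a) follows from (2).

For (b), combine (a) with the exact sequence

$$\operatorname{Ext}^n(\varpi_0X,H)\to\operatorname{Ext}^n(X,H)\to\operatorname{Ext}^n(X',H).$$

By (P1), the groups $\operatorname{Ext}^*(N,H)$ are torsion for profinite $N$, and they have no $\ell$-primary part if $N$ has none. ∎

## 4. Separating the primes

In this section $\mathcal B$ is one of the categories $\mathcal F_S$ or $\mathcal E_S$. The case $\mathcal B=0$ is allowed. We use the notation of (P4).

**Proposition 4.1.** *Let $G,H\in\mathcal C$.*

*(a) If a profinite group $N$ has no nonzero quotient in $\mathcal B$, then $\operatorname{Ext}^n(N,E)=0$ for all $n\geq0$ and $E\in\mathcal B$.*

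*(b) Neither $\varpi_0(G^\sharp)$ nor $\varpi_1(G^\sharp)$ has a nonzero quotient in $\mathcal B$. Moreover, $\operatorname{Ext}^n(G^\sharp,E)=0$ for all $n\geq0$ and $E\in\mathcal B$.*

*(c) The functor $Q$ induces isomorphisms $\operatorname{Ext}^n(G^\sharp,H)\cong\operatorname{Ext}^n_{\mathcal C/\mathcal B}(G,H)$ for all $n$.*

*Proof.* (a) Define a Serre subcategory $\mathcal B'\subset\mathcal F$ as follows. If $\mathcal B=\mathcal F_S$, it consists of the groups whose $\ell$-primary part is zero for all $\ell\in S$. If $\mathcal B=\mathcal E_S$, it consists of the groups whose $\ell$-primary part is infinitesimal for all $\ell\in S$.

Then $\mathcal B\cap\mathcal B'=0$, and every finite group has a subgroup in $\mathcal B'$ with quotient in $\mathcal B$. Hence $\mathcal B'\subset\mathcal F$ has the lifting property, and $N\in\operatorname{Pro}(\mathcal B')$. By (P2), $N$ has a projective resolution with terms in $\operatorname{Pro}(\mathcal B')$. These terms have no nonzero maps to $E$.

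(b) The group $\varpi_0(G^\sharp)$ is a quotient of $G^\sharp$, so it has no nonzero quotient in $\mathcal B$. By (a) and Corollary 3.2(a),

$$\operatorname{Ext}^n(G^\sharp,E)\cong\operatorname{Ext}^{n-1}(\varpi_1(G^\sharp),E)\qquad(n\ge1).$$

The left side vanishes for $n=1$ by (P4). So $\varpi_1(G^\sharp)$ has no nonzero quotient in $\mathcal B$. By (a), both sides then vanish for all $n\ge1$. The case $n=0$ is part of (P4).

(c) Let $P_\bullet$ be a projective resolution of $QG$. Then $\Lambda P_\bullet$ is a complex of projectives, and $\operatorname{Hom}(\Lambda P_\bullet,H)=\operatorname{Hom}(P_\bullet,QH)$. Let $h_b$ denote its homology objects. We have $h_0=G^\sharp$ because $\Lambda$ is right exact. For $b>0$ we have $h_b\in\operatorname{Pro}(\mathcal B)$, because $Q\Lambda\cong\mathrm{id}$. It suffices to show that $h_b=0$ for $b>0$.

Suppose not, and let $m>0$ be minimal with $h_m\ne0$. Choose $E\in\mathcal B$ with $\operatorname{Hom}(h_m,E)\ne0$. Consider the spectral sequence

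$$\operatorname{Ext}^a(h_b,E)\Longrightarrow H^{a+b}\operatorname{Hom}(\Lambda P_\bullet,E)=0.$$

The rows $b<m$ vanish, by (b) and the choice of $m$. So $\operatorname{Hom}(h_m,E)$ survives, which is a contradiction. ∎

**Corollary 4.2.** *Let $n\ge2$, let $G,H\in\mathcal C$, and let $\ell$ be a prime.*

*(a) The group $\operatorname{Ext}^n_{\mathcal C/\mathcal B}(G,H)$ is torsion. Its $\ell$-primary part is zero if $\mathcal B$ contains all finite $\ell$-groups.*

*(b) If $\mathcal B\subset\mathcal B_1$ are two categories of the above kind containing the same $\ell$-groups, then*

$$\operatorname{Ext}^n_{\mathcal C/\mathcal B}(G,H)\{\ell\}\cong\operatorname{Ext}^n_{\mathcal C/\mathcal B_1}(G,H)\{\ell\}.$$

*Proof.* Part (a) follows from Proposition 4.1 and Corollary 3.2(b).

For (b), let $X$ and $X_1$ be the objects $G^\sharp$ formed for $\mathcal B$ and $\mathcal B_1$. Applying (P4) to $X$ and $\mathcal B_1$ gives an exact sequence

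$$0\to Y_1\to X_1\to X\to Y_0\to0,\qquad Y_0,Y_1\in\operatorname{Pro}(\mathcal B_1).$$

The $\ell$-primary parts of $Y_0$ and $Y_1$ lie in $\operatorname{Pro}(\mathcal B)$. That of $Y_0$ is a quotient of $X$, so it is zero.

Let $E\in\mathcal B$ be an $\ell$-group. Then $\operatorname{Ext}^*(-,E)$ vanishes on $X_1$, $X$ and $Y_0$, and hence on $Y_1$. So the $\ell$-primary part of $Y_1$ is also zero. Therefore $\operatorname{Ext}^n(X,H)\to\operatorname{Ext}^n(X_1,H)$ becomes an isomorphism after tensoring with $\mathbb Z_{(\ell)}$. Conclude by Proposition 4.1(c). ∎

For $\mathcal A=\mathcal C/\mathcal B$, let $d(\mathcal A)$ be the supremum of the $n\ge2$ such that $\operatorname{Ext}^n_{\mathcal A}(G,H)\{p\}\neq0$ for some $G,H$. Given $S$, take $\mathcal A=\mathcal C$ if $p\notin S$, and $\mathcal A=\mathcal C/\mathcal E_{\{p\}}$ if $p\in S$. For $n\ge2$, Corollary 4.2 gives

$$\operatorname{Ext}^n_{\mathcal C/\mathcal E_S}(G,H)\cong\operatorname{Ext}^n_{\mathcal C/\mathcal F_{S\cup\{p\}}}(G,H)\oplus\operatorname{Ext}^n_{\mathcal A}(G,H)\{p\}.$$

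In view of (1) and the bound $\operatorname{cd}_p(k)\le1$, Theorem C will follow once we prove, for imperfect $k$, that

$$d(\mathcal C)=3\qquad\text{and}\qquad d(\mathcal C/\mathcal E_{\{p\}})=2.\tag{3}$$

The following lemma handles tori and abelian varieties. It is a form of the reduction to torsion objects used in [B2].

**Lemma 4.3.** *Let $\mathcal A=\mathcal C/\mathcal B$, let $n\ge2$, and let $\ell$ be a prime. Suppose that $\operatorname{Ext}^n_{\mathcal A}(N,H)=0$ for all finite $\ell$-groups $N$ and all $H$. Then $\operatorname{Ext}^n_{\mathcal A}(G,H)\{\ell\}=0$ for every torus or abelian variety $G$ and all $H$.*

*Proof.* The sequence $0\to G[\ell]\to G\to G\to0$ shows that $\operatorname{Ext}^n_{\mathcal A}(G,H)$ is $\ell$-divisible. If $H$ is finite or $\mathbb G_a$, this group is also killed by a positive integer. So its $\ell$-primary part is zero.

If $H$ is a torus or an abelian variety, the $\ell$-torsion subgroup of $\operatorname{Ext}^n_{\mathcal A}(G,H)$ is a quotient of $\operatorname{Ext}^n_{\mathcal A}(G,H[\ell])$. The latter is zero by the previous case. All the groups involved are torsion, so dévissage in $H$ completes the proof. ∎

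## 5. Finite groups

For a finite group $N$ there is a functorial isomorphism [W]

$$\operatorname{Ext}^1(N,\mathbb G_m)\cong H^1_{\mathrm{fppf}}(k,N^D).\tag{4}$$

In particular, $\operatorname{Ext}^1(\alpha_p,\mathbb G_m)\cong k/k^p$ and $\operatorname{Ext}^1(\mathbb Z/p,\mathbb G_m)\cong k^\times/k^{\times p}$.

**Lemma 5.1.**

*(a) If $X$ is affine, then $\operatorname{Ext}^n(X,\mathbb G_a)=0$ for $n\ge2$. Moreover, $\operatorname{Ext}^n(X,U)=0$ for $n\ge3$ and every unipotent $U\in\mathcal C$.*

*(b) If $k$ is separably closed and $X$ is profinite, then $\operatorname{Ext}^n(X,\mathbb G_m)=0$ for $n\ge2$.*

*Proof.* We first make a general observation. Let $\mathcal A$ be $\mathcal L$ or $\mathcal F$, and let $H\in\mathcal C$. Suppose that $\operatorname{Ext}^1(Y,H)\to\operatorname{Ext}^1(Y',H)$ is surjective for all inclusions $Y'\subset Y$ in $\mathcal A$. By (P1), the same holds for inclusions in $\operatorname{Pro}(\mathcal A)$.

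Given $X\in\operatorname{Pro}(\mathcal A)$, write $X=P/\Omega$ with $P$ projective in $\operatorname{Pro}(\mathcal A)$. Then $\operatorname{Ext}^2(X,H)=\operatorname{Ext}^1(\Omega,H)$ is a quotient of $\operatorname{Ext}^1(P,H)=0$. Dimension shifting gives $\operatorname{Ext}^n(X,H)=0$ for all $n\ge2$.

(a) (Compare [HO].) For $Y\in\mathcal L$, every $\mathbb G_a$-torsor over $Y$ is trivial. So $\operatorname{Ext}^1(Y,\mathbb G_a)$ is the $k$-vector space of symmetric $2$-cocycles in $\mathcal O(Y)^{\otimes2}$ modulo coboundaries. Its formation commutes with field extension.

We may therefore check the required surjectivity over $\bar k$. There it follows from the known vanishing of $\operatorname{Ext}^2(-,\mathbb G_a)$ on affine algebraic groups ([O2, II.14]; [DG, V.1.5]).

A unipotent group has a finite filtration whose quotients are subgroups of $\mathbb G_a$. Each such subgroup is either $\mathbb G_a$ or the kernel of an epimorphism $\mathbb G_a\to\mathbb G_a$ [DG, IV.2]. This gives the second assertion.

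(b) By (4), the required surjectivity follows from the vanishing of $H^2_{\mathrm{fppf}}(k,N)$ for finite $N$. To see this vanishing, embed $N$ in the smooth group $R_{N^D/k}\mathbb G_m$. The quotient is smooth, and smooth groups have no higher fppf cohomology over a separably closed field. ∎

**Proposition 5.2.** *Every finite $p$-group $N$ has $\operatorname{pd}N\le3$. If $N$ is infinitesimal, then $\operatorname{pd}N\le2$. All finite $p$-groups have projective dimension at most $2$ if and only if $\operatorname{Br}(k')[p]=0$ for all finite separable $k'/k$. In particular, this holds when $k$ is separably closed.*

*Proof.* By (P1) and (P2), it suffices to examine $\operatorname{Ext}^n(N,H)$ when $N$ and $H$ are simple finite $p$-groups.

If $H$ is unipotent, this group vanishes for $n\ge3$ by Lemma 5.1(a). If $N$ is infinitesimal, then $N^D$ is unipotent. Cartier duality on $\mathcal F$ then gives

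$$\operatorname{Ext}^n(N,H)\cong\operatorname{Ext}^n(H^D,N^D)=0\qquad(n\ge3).$$

It remains to treat the case where $N$ is étale, $H$ is of multiplicative type, and both are killed by $p$. We no longer require them to be simple. Over $K$ they are powers of $\mathbb Z/p$ and of $\mu_p$ respectively.

The Kummer sequence, Lemma 5.1(b) and (4) show that $\operatorname{Ext}^n_K(N_K,H_K)=0$ for $n\ge3$. They also give a $\Gamma$-equivariant isomorphism

$$\operatorname{Ext}^2_K(N_K,H_K)\cong M\otimes K^\times/K^{\times p},\qquad M=\operatorname{Hom}\big(N(K),\operatorname{Hom}_K(\mu_p,H_K)\big).$$

By (P7) and $\operatorname{cd}_p(k)\le1$, we obtain $\operatorname{Ext}^n(N,H)=0$ for $n\ge4$, and

$$\operatorname{Ext}^3(N,H)\cong H^1(\Gamma,M\otimes K^\times/K^{\times p}).$$

Every finite $\mathbb F_p[\Gamma]$-module occurs as $M$. The right side is right exact in $M$, again because $\operatorname{cd}_p(k)\le1$. So it vanishes for all $M$ if and only if it vanishes for the permutation modules $\mathbb F_p[\Gamma/\Gamma']$, where $\Gamma'=\operatorname{Gal}(K/k')$ is open.

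For such a module, Shapiro's lemma identifies the right side with $H^1(\Gamma',K^\times/K^{\times p})$. This equals $\operatorname{Br}(k')[p]$, by Hilbert's Theorem 90 and the exact sequence

$$0\to K^\times\xrightarrow{\ p\ }K^\times\to K^\times/K^{\times p}\to0.\qquad∎$$

*Proof of Theorem D.* The Kummer sequence and (4) give an injection

$$k/k^p\cong\operatorname{Ext}^1(\alpha_p,\mathbb G_m)\hookrightarrow\operatorname{Ext}^2(\alpha_p,\mu_p).\tag{5}$$

So $\operatorname{hd}(\mathcal F_{\{p\}})\ge2$ when $k$ is imperfect. Proposition 5.2 gives the rest. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *We have $\operatorname{pd}\mathbb G_a\le3$ and $\operatorname{Ext}^1(\mathbb G_a,\mathbb G_m)=\operatorname{Ext}^3(\mathbb G_a,\mathbb G_m)=0$.*

*Proof.* An extension of $\mathbb G_a$ by $\mathbb G_m$ has a scheme-theoretic section, since $\operatorname{Pic}(\mathbb A^1)=0$. The associated cocycle $\mathbb A^2\to\mathbb G_m$ is constant, so the extension splits.

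For the other assertions, first suppose that $k$ is separably closed. We have $\varpi_0\mathbb G_a=0$. The profinite group $\varpi_1\mathbb G_a$ is killed by $p$, because $\varpi_1$ is additive. Corollary 3.2(a) gives

$$\operatorname{Ext}^n(\mathbb G_a,H)\cong\operatorname{Ext}^{n-1}(\varpi_1\mathbb G_a,H)\qquad(n\ge3,\ H\in\mathcal C).$$

The right side vanishes for $n\ge4$, by Proposition 5.2 and (P1). It vanishes for $n=3$ and $H=\mathbb G_m$, by Lemma 5.1(b).

Now let $k$ be arbitrary. The homotheties of $\mathbb G_a$ make $\operatorname{Ext}^j_K(\mathbb G_a,H_K)$ a $K$-vector space with a continuous semilinear action of $\Gamma$. By Galois descent it is a direct sum of copies of the $\Gamma$-module $K$, so its higher cohomology vanishes. Hence (P7) gives $\operatorname{Ext}^n_k(\mathbb G_a,H)=\operatorname{Ext}^n_K(\mathbb G_a,H_K)^\Gamma$, and the assertions descend to $k$. ∎

**Proposition 6.2.** *We have $\operatorname{Ext}^n(G,H)\{p\}=0$ for all $n\ge4$ and all $G,H\in\mathcal C$. If $k$ is imperfect, then $\operatorname{Ext}^3(\mathbb G_a,\mu_p)\ne0$, and hence $d(\mathcal C)=3$.*

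*Proof.* For the vanishing, use dévissage in $G$. Finite groups of order prime to $p$ contribute no $p$-torsion. Finite $p$-groups are covered by Proposition 5.2. Tori and abelian varieties are then covered by Lemma 4.3, and $\mathbb G_a$ by Lemma 6.1.

For the nonvanishing, use the Frobenius sequence $0\to\alpha_p\to\mathbb G_a\to\mathbb G_a\to0$ and the Kummer sequence. Their connecting maps give

$$k/k^p\cong\operatorname{Ext}^1(\alpha_p,\mathbb G_m)\longrightarrow\operatorname{Ext}^2(\mathbb G_a,\mathbb G_m)\longrightarrow\operatorname{Ext}^3(\mathbb G_a,\mu_p).$$

The first arrow is injective because $\operatorname{Ext}^1(\mathbb G_a,\mathbb G_m)=0$. The second is injective because $p$ kills $\operatorname{Ext}^2(\mathbb G_a,\mathbb G_m)$. ∎

The analogue of $\operatorname{Ext}^2(\mathbb G_a,\mathbb G_m)$ for fppf sheaves over imperfect fields was studied by Rosengarten [R, Chapter 2].

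*Proof of Theorem A.* Proposition 6.2 is the first equality of (3). It proves Theorem C for $p\notin S$. Taking $S=\emptyset$ gives the formula for $\operatorname{hd}(\mathcal C)$.

By (P2), $\operatorname{hd}(\mathcal L)\le\operatorname{hd}(\mathcal C)$. Proposition 6.2 also gives $\operatorname{hd}(\mathcal L)\ge3$. Suppose $n>\operatorname{hd}(\mathcal L)$. By (P1) and (P2), $\operatorname{Ext}^n(G,H)=0$ for all $G\in\mathcal L$ and $H\in\mathcal C$. Lemma 4.3, applied to every prime, and Corollary 4.2(a) give the same vanishing when $G$ is an abelian variety. By dévissage, $n>\operatorname{hd}(\mathcal C)$. ∎

## 7. Inverting étale $p$-isogenies

It remains to prove the second equality of (3). We first show that the classes responsible for $d(\mathcal C)=3$ factor through étale groups. We write Yoneda products as compositions.

**Lemma 7.1.** *Every $\xi\in\operatorname{Ext}^3(\mathbb G_a,\mu_p)$ has the form $\beta\circ\gamma$, where $E$ is a finite étale $p$-group, $\gamma\in\operatorname{Ext}^1(\mathbb G_a,E)$ and $\beta\in\operatorname{Ext}^2(E,\mu_p)$.*

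*Proof.* By Lemma 6.1 and the Kummer sequence, $\xi$ is the image of some $\eta\in\operatorname{Ext}^2(\mathbb G_a,\mathbb G_m)$. It suffices to factor $\eta$ in the same way.

*Step 1: $\eta$ vanishes over a finite extension $k'/k$ with $k'^p\subset k$.* By (P2), we may represent $\eta$ by a $2$-extension in $\mathcal L$. The Verschiebung $V_X:X^{(p)}\to X$ is natural in $X\in\mathcal L$, so

$$V_{\mathbb G_m}\circ\eta^{(p)}=\eta\circ V_{\mathbb G_a}.$$

Here $V_{\mathbb G_m}$ is an isomorphism and $V_{\mathbb G_a}=0$. Thus $\eta^{(p)}=0$. Equivalently, $\eta$ vanishes over $k^{1/p}$. So it vanishes over a finite subextension $k'$.

*Step 2: $\eta$ maps to zero in $\operatorname{Ext}^2(\mathbb G_a,T)$, where $T=R\,\mathbb G_m$ and $R=R_{k'/k}$.* Choose an exact sequence $0\to\Omega\to P\to\mathbb G_a\to0$ with $P$ projective and affine. Then $\eta$ is the image of a class $\theta\in\operatorname{Ext}^1(\Omega,\mathbb G_m)$.

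We claim that $\operatorname{Ext}^1_{k'}(P_{k'},\mathbb G_m)=0$. Any class in this group comes from an extension

$$0\to\mathbb G_m\to Y\to G_{k'}\to0,$$

where $G$ is an algebraic quotient of $P$. The map $Y\to G_{k'}$ is smooth and surjective. Hence so is $RY\to R(G_{k'})$, by [CGP, Corollary A.5.4]. Since $P$ is projective, the map $P\to G\to R(G_{k'})$ lifts to $RY$. By adjunction, $P_{k'}\to G_{k'}$ lifts to $Y$. This proves the claim.

Since $\eta_{k'}=0$, the claim gives $\theta_{k'}=0$. Let $0\to\mathbb G_m\to Z\to\Omega\to0$ represent $\theta$. There is then a retraction $Z_{k'}\to\mathbb G_{m,k'}$. Its adjoint $Z\to T$ extends the inclusion $\mathbb G_m\to T$. So $\theta$, and hence $\eta$, becomes zero after pushout to $T$.

*Step 3: the factorization.* Put $W=T/\mathbb G_m$. By Step 2, $\eta$ is the image of a class $\zeta\in\operatorname{Ext}^1(\mathbb G_a,W)$. The group $W$ is smooth and affine, and it is killed by $p$ because $k'^p\subset k$. Also $\operatorname{Hom}(\mathbb G_a,W)=0$, because $\operatorname{Hom}(\mathbb G_a,T)$ and $\operatorname{Ext}^1(\mathbb G_a,\mathbb G_m)$ both vanish.

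Let $0\to W\to J\to\mathbb G_a\to0$ represent $\zeta$. Multiplication by $p$ on $J$ factors as $J\to\mathbb G_a\to W\to J$, so it is zero.

By (P6), there is a finite étale subgroup $E\subset W$ such that $W/E$ is a vector group. The group $J/E$ is smooth, affine and killed by $p$. By (P6) again, $W/E$ is a direct factor of $J/E$. So $\zeta$ maps to zero in $\operatorname{Ext}^1(\mathbb G_a,W/E)$, and therefore comes from a class $\gamma\in\operatorname{Ext}^1(\mathbb G_a,E)$. ∎

*End of the proof of Theorem C.* Let $k$ be imperfect, $\mathcal B=\mathcal E_{\{p\}}$ and $\mathcal A=\mathcal C/\mathcal B$. We must show that $d(\mathcal A)=2$.

If $N$ is infinitesimal, then $N^\sharp=N$ by Proposition 4.1(a) and (P4). So $\operatorname{Ext}^n_{\mathcal A}(N,H)=\operatorname{Ext}^n(N,H)$ by Proposition 4.1(c). In particular, (5) gives $d(\mathcal A)\ge2$.

Every finite $p$-group $N$ is isomorphic in $\mathcal A$ to its identity component. By Proposition 5.2, it follows that $\operatorname{Ext}^n_{\mathcal A}(N,H)=0$ for $n\ge3$ and all $H$. By Lemma 4.3 and dévissage, it remains to prove

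$$\operatorname{Ext}^n_{\mathcal A}(\mathbb G_a,H)=0\qquad(n\ge3,\ H\in\mathcal C).$$

The map $\mathbb G_a^\sharp\to\mathbb G_a$ is an epimorphism with pro-étale kernel. The group $\mathbb G_a^\sharp$ is killed by $p$, since $X\mapsto X^\sharp$ is additive. Write $\mathbb G_a^\sharp=\varprojlim U$, where $U$ runs over the algebraic quotients through which the map to $\mathbb G_a$ factors. Each $U$ is smooth, affine and killed by $p$. By Proposition 4.1(c) and (P1),

$$\operatorname{Ext}^n_{\mathcal A}(\mathbb G_a,H)=\varinjlim_U\operatorname{Ext}^n(U,H).\tag{6}$$

This vanishes for $n\ge4$ by Proposition 6.2.

Let $n=3$, and use dévissage in $H$. The group (6) is killed by $p$. So it vanishes if $H$ is finite of order prime to $p$. It also vanishes if $H$ is unipotent, by Lemma 5.1(a). If $H$ is a torus or an abelian variety, it is a quotient of $\operatorname{Ext}^3_{\mathcal A}(\mathbb G_a,H[p])$. We may therefore assume that $H$ is of multiplicative type and killed by $p$.

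Let $k'/k$ be a finite separable extension splitting $H$, and put $R=R_{k'/k}$. The trace map $R(H_{k'})\to H$ is an epimorphism. The functor $\operatorname{Ext}^3_{\mathcal A}(\mathbb G_a,-)$ is right exact, by the vanishing in degree $4$. So we may assume that $H=R\mu_p$.

By adjunction, every $\xi\in\operatorname{Ext}^3(\mathbb G_a,H)$ has the form $R(\xi')\circ u$. Here $\xi'\in\operatorname{Ext}^3_{k'}(\mathbb G_a,\mu_p)$, and $u:\mathbb G_a\to R\,\mathbb G_a$ is the unit. The functor $R$ is exact and preserves finite étale $p$-groups. So Lemma 7.1 over $k'$ shows that $\xi$ factors through an object of $\mathcal B$, and hence $Q(\xi)=0$. By additivity, $Q$ kills $\operatorname{Ext}^3(\mathbb G_a^r,H)$ for all $r$.

Finally, embed each $U$ in some $\mathbb G_a^r$, using (P6). The quotient $\mathbb G_a^r/U$ is killed by $p$, so $\operatorname{Ext}^4(\mathbb G_a^r/U,H)=0$ by Proposition 6.2. Hence the restriction map

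$$\operatorname{Ext}^3(\mathbb G_a^r,H)\to\operatorname{Ext}^3(U,H)$$

is surjective, and $Q$ kills $\operatorname{Ext}^3(U,H)$. Since the identification (6) is induced by $Q$, we conclude that $\operatorname{Ext}^3_{\mathcal A}(\mathbb G_a,H)=0$. This proves (3), and with it Theorem C. ∎
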